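\documentclass[10pt]{article}

\usepackage{geometry, enumerate, amsmath, amssymb, amsthm, mathrsfs, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\msJ}{\mathscr{J}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\olR}{\overline{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Covering Numbers of Rings via Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The covering number $\sigma(R)$ of a ring $R$ is the least number of proper subrings whose union is $R$. Swartz and Werner proved that if $\sigma(R)$ is finite and $R$ is commutative modulo its Jacobson radical $J$, then $\sigma(R)$ equals either $\sigma(R/J)$ or a prime power plus one. We give a short proof of this theorem. It works with a single minimal ideal $N \subseteq J$: counting the elements of one coset of $N$ gives a lower bound, and the kernels of $|N|+1$ derivations into $N$ form a cover that attains it. No structure theory is needed beyond the nilpotence of the radical of a finite ring.
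\end{abstract}

\section{Introduction}\label{sec:intro}

Our aim in this paper is to give a short explanation of why the covering numbers of a large class of rings have the form $p^d+1$. Numbers of this form first arose in the same problem for groups. Cohn \cite{Cohn} conjectured, and Tomkinson \cite{Tom} proved, that the least number of proper subgroups needed to cover a finite noncyclic solvable group is a prime power plus one. In Tomkinson's theorem, the prime power is the smallest order of a chief factor having more than one complement.

Throughout, rings are associative and unital, ideals are two-sided, and $\msJ(R)$ is the Jacobson radical of $R$. A \textit{subring} is an additive subgroup closed under multiplication, and is not required to contain $1$. A \textit{cover} of $R$ is a family of proper subrings with union $R$. The \textit{covering number} $\sigma(R)$ is the least size of a finite cover, with $\sigma(R)=\infty$ if there is none, and a cover of size $\sigma(R)$ is called \textit{minimal}.

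Lucchini and Mar\'oti \cite{LucMar} described the rings with covering number $3$. Covering numbers were later computed for products of finite fields \cite{Werner}, finite semisimple rings \cite{PerWer}, $2\times 2$ upper triangular matrix rings \cite{CaiWerner}, and finite local rings with prime residue field \cite{Cohen}. Since a ring often inherits its covering number from a residue ring, one singles out the rings that do not.

\begin{Def}
A ring $R$ is \textit{$\sigma$-elementary} if $\sigma(R)$ is finite and is smaller than $\sigma(R/I)$ whenever $I$ is a nonzero ideal.
\end{Def}

The following counterpart of Tomkinson's theorem is the main result of Swartz and Werner \cite[Thm.\ 1.4]{SW}.

\begin{thm}\label{thm:main}
Suppose that $R$ is a finite $\sigma$-elementary ring, that $J=\msJ(R)$ is nonzero, and that $R/J$ is commutative. Then $R$ has prime characteristic $p$, and $\sigma(R)=p^d+1$ for some $d\ge 1$.
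\end{thm}

They also state the result in a form that applies to all rings, finite or not.

\begin{cor}\label{cor:general}
Suppose that $R$ is a ring with $\sigma(R)$ finite and $R/\msJ(R)$ commutative. Then $\sigma(R)=\sigma(R/\msJ(R))$, or $\sigma(R)=p^d+1$ for some prime $p$ and some $d\ge 1$.
\end{cor}

The proof in \cite{SW} first reduces to characteristic $p$ and $J^2=\{0\}$. It then classifies the maximal subrings using the Wedderburn--Malcev Theorem, determines the commutative $\sigma$-elementary rings, and treats two further cases, according to whether some maximal subring contains every semisimple complement to $J$. The sequels \cite{SW2,SW3} go on to rings with $R/J$ noncommutative. They start from the same reductions, to which \cite{SW3} adds a Peirce decomposition of $J$.

The proof below uses none of these steps and has no division into cases. We take any minimal ideal $N\subseteq J$ and show that $\sigma(R)=|N|+1$. A counting argument gives $\sigma(R)\ge |N|+1$ and shows that $N$ has at least two complements. The projections onto $N$ along two complements are derivations with values in a one-dimensional vector space. At each element of $R$, some nontrivial linear combination of them must therefore vanish, and the kernels of these combinations form a cover of size $|N|+1$.

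Several of the ingredients are known. The focus on a minimal ideal with more than one complement is modeled on \cite{Tom}. The lower bound adapts an argument for groups (compare Detomi and Lucchini \cite[Cor.\ 6, Rem.\ 17]{DetLuc}), and its final count also occurs in the proof of \cite[Thm.\ 5.8]{SW}. The link between complements and derivations is classical, and belongs to the cohomology theory of Hochschild \cite{Hoch}. Our contribution is to build the cover from two arbitrary complements of $N$, conjugate or not, in the same way that a plane over $\F_q$ is covered by its $q+1$ lines through the origin. This is what removes the need for the reductions and the case analysis.

Section \ref{sec:basic} records some elementary facts about covers and minimal ideals. Section \ref{sec:main} establishes the two bounds, and ends by deducing Theorem \ref{thm:main} and Corollary \ref{cor:general}.

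\section{Basic Properties}\label{sec:basic}

Let $I$ be an ideal of a ring $R$. Covers of $R/I$ correspond to covers of $R$ by subrings containing $I$. Hence $\sigma(R)\le\sigma(R/I)$, and $\sigma(R/I)\le n$ whenever $R$ is a union of $n$ proper subrings that contain $I$. If $R$ is finite, then each member of a minimal cover can be enlarged to a maximal subring.

\begin{Def}
Let $N$ be an ideal of $R$. A \textit{complement} to $N$ is a subring $M$ such that $R=M\oplus N$ as additive groups. A \textit{derivation} $\delta\colon R\to N$ is an additive map such that $\delta(rs)=\delta(r)s+r\delta(s)$ for all $r,s\in R$.
\end{Def}

It is immediate from the definition that the kernel of a nonzero derivation is a proper subring. By a \textit{minimal ideal} we mean one that is minimal among the nonzero ideals.

\begin{lem}\label{lem:minimal}
Let $R$ be a finite ring, and let $N$ be a minimal ideal contained in $J=\msJ(R)$.
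\begin{enumerate}[(1)]
\item $JN=NJ=\{0\}$. In particular, $N^2=\{0\}$.
\item A maximal subring that does not contain $N$ is a complement to $N$.
\item If $M$ is a complement to $N$, then the projection $\delta\colon R\to N$ with kernel $M$ is a derivation.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The ideal $JN$ lies in $N$. It cannot equal $N$, because $J$ is nilpotent, so it is zero. The same applies to $NJ$.

(2) Let $M$ be such a subring. The subring $M+N$ is larger than $M$, so $M+N=R$. The group $M\cap N$ is closed under multiplication on either side by $M$ and is annihilated on either side by $N$, so it is an ideal of $R$. It is properly contained in $N$, and hence is zero.

(3) Write $r=m+x$ and $s=m'+x'$, with $m,m'\in M$ and $x,x'\in N$. Since $N^2=\{0\}$, we have $rs=mm'+(xs+rx')$. Thus $\delta(rs)=xs+rx'=\delta(r)s+r\delta(s)$.
\end{proof}

\section{\texorpdfstring{Finite Rings with $R/\msJ(R)$ Commutative}{Finite Rings with R/J(R) Commutative}}\label{sec:main}

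In Sections \ref{sec:lower} and \ref{sec:upper}, $R$ is a finite ring, $J=\msJ(R)$, and $N\subseteq J$ is a minimal ideal of $R$. We put $q=|N|$, so that $q\ge 2$.

\subsection{The lower bound}\label{sec:lower}

This half of the argument makes no assumption on $R/J$.

\begin{prop}\label{prop:lower}
If $\sigma(R)<\sigma(R/N)$, then $N$ has at least $q$ complements, and $\sigma(R)\ge q+1$.
\end{prop}
\begin{proof}
Let $\mcC$ be a minimal cover of $R$ by maximal subrings. The members of $\mcC$ that contain $N$ do not cover $R$, since otherwise $\sigma(R/N)\le\sigma(R)$. Choose $r\in R$ outside their union. Then none of them meets the coset $r+N$. By Lemma \ref{lem:minimal}(2), every other member of $\mcC$ is a complement to $N$, and so meets $r+N$ in exactly one element. Therefore $\mcC$ includes at least $q$ complements.

Each complement has $|R|/q$ elements and contains $0$, so the union of $q$ complements has fewer than $|R|$ elements. Hence $|\mcC|\ge q+1$.
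\end{proof}

\subsection{The upper bound}\label{sec:upper}

Now assume that $R/J$ is commutative. Let $K$ be the ring of additive endomorphisms of $N$ generated by the maps $x\mapsto rx$ and $x\mapsto xr$, for $r\in R$.

\begin{lem}\label{lem:field}
The ring $K$ is a field, and $N$ is one-dimensional over $K$. Consequently, $q=p^d$ and $pN=\{0\}$, where $p$ is the characteristic of $K$ and $d\ge 1$.
\end{lem}
\begin{proof}
Left multiplications commute with right multiplications by associativity. For $r,s\in R$, the element $rs-sr$ lies in $J$, and so annihilates $N$ on both sides by Lemma \ref{lem:minimal}(1). Hence any two left multiplications commute, as do any two right multiplications, and $K$ is commutative.

The $K$-submodules of $N$ are the ideals of $R$ contained in $N$, so $N$ is a simple $K$-module. Thus $N\cong K/\mathfrak{m}$ for a maximal ideal $\mathfrak{m}$ of $K$. Since $K$ acts faithfully on $N$, we have $\mathfrak{m}=\{0\}$.
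\end{proof}

\begin{prop}\label{prop:upper}
If $N$ has two distinct complements, then $\sigma(R/pR)\le q+1$.
\end{prop}
\begin{proof}
Let $\delta,\varepsilon\colon R\to N$ be the projections along the two complements. They are distinct, they restrict to the identity on $N$, and they are derivations by Lemma \ref{lem:minimal}(3). Each $k\in K$ commutes with left and right multiplication by elements of $R$, so $k\delta$ is also a derivation. Consider the $q+1$ derivations
\begin{equation}\label{eq:pencil}
\delta \qquad\text{and}\qquad \varepsilon-k\delta \quad (k\in K).
\end{equation}
None of them is zero: if $\varepsilon=k\delta$, then restricting to $N$ gives $k=1$, and so $\varepsilon=\delta$. Their kernels are therefore proper subrings of $R$, and each kernel contains $pR$ because $pN=\{0\}$.

These kernels cover $R$. Indeed, if $r\in R$ and $\delta(r)\ne 0$, then $\delta(r)$ spans $N$ over $K$ by Lemma \ref{lem:field}, so $\varepsilon(r)=k\delta(r)$ for some $k\in K$.
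\end{proof}

\begin{Rem}
The kernels of the maps \eqref{eq:pencil} recover two types of cover that are treated separately in \cite{SW}. For the $2\times2$ upper triangular matrices over $\F_q$, with $N=J$, they are the $q$ conjugates of the diagonal subring together with $\F_q\cdot 1+J$. For $\F_q[x,y]/(x,y)^2$, with $N=\F_q x$, they are the subrings $\F_q+L$, where $L$ runs over the one-dimensional $\F_q$-subspaces of $J$.
\end{Rem}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:general}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $J$ is finite and nonzero, it contains a minimal ideal $N$ of $R$. By Lemma \ref{lem:field}, $|N|=p^d$ for some prime $p$ and some $d\ge1$. As $R$ is $\sigma$-elementary, Proposition \ref{prop:lower} applies. In particular, $N$ has at least two complements, so Proposition \ref{prop:upper} applies as well. Together they give
\begin{equation*}
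p^d+1\le\sigma(R)\le\sigma(R/pR)\le p^d+1.
\end{equation*}
Hence $\sigma(R)=p^d+1$. Moreover, $\sigma(R)=\sigma(R/pR)$, which forces $pR=\{0\}$ because $R$ is $\sigma$-elementary.
\end{proof}

To pass to infinite rings we use, as in \cite{SW}, two classical results. Neumann \cite[Lem.\ 4.1, 4.4]{Neumann} showed that if a group is the union of finitely many subgroups, none of which can be omitted, then all of them have finite index. Lewin \cite[Lem.\ 1]{Lewin} showed that a subring of finite index in a ring contains an ideal of that ring of finite index.

\begin{proof}[Proof of Corollary \ref{cor:general}]
By the results just quoted, the intersection of the members of a minimal cover of $R$ contains an ideal $I_0$ of finite index. Then $\sigma(R/I_0)=\sigma(R)$. Choose an ideal $I\supseteq I_0$ that is maximal subject to $\sigma(R/I)=\sigma(R)$, so that $\olR=R/I$ is finite and $\sigma$-elementary. The surjection $R\to\olR$ maps $\msJ(R)$ into $\msJ(\olR)$. Hence $\olR/\msJ(\olR)$ is a residue ring of $R/\msJ(R)$, and is commutative.

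If $\msJ(\olR)\ne\{0\}$, then $\sigma(R)=\sigma(\olR)=p^d+1$ by Theorem \ref{thm:main}. Otherwise, $\olR$ is itself a residue ring of $R/\msJ(R)$, and
\begin{equation*}
\sigma(R)\le\sigma(R/\msJ(R))\le\sigma(\olR)=\sigma(R).\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{CaiWerner}
M.~Cai and N.~J.~Werner, Covering numbers of upper triangular matrix rings over finite fields, \textit{Involve} 12 (2019), no.~6, 1005--1013.

\bibitem{Cohen}
J.~Cohen, On rings as unions of four subrings, arXiv:2008.03803.

\bibitem{Cohn}
J.~H.~E.~Cohn, On $n$-sum groups, \textit{Math.\ Scand.} 75 (1994), 44--58.

\bibitem{DetLuc}
E.~Detomi and A.~Lucchini, On the structure of primitive $n$-sum groups, \textit{Cubo} 10 (2008), no.~3, 195--210.

\bibitem{Hoch}
G.~Hochschild, On the cohomology groups of an associative algebra, \textit{Ann.\ of Math.} (2) 46 (1945), 58--67.

\bibitem{Lewin}
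J.~Lewin, Subrings of finite index in finitely generated rings, \textit{J.\ Algebra} 5 (1967), 84--88.

\bibitem{LucMar}
A.~Lucchini and A.~Mar\'oti, Rings as the unions of proper subrings, \textit{Algebr.\ Represent.\ Theory} 15 (2012), 1035--1047.

\bibitem{Neumann}
B.~H.~Neumann, Groups covered by permutable subsets, \textit{J.\ London Math.\ Soc.} 29 (1954), 236--248.

\bibitem{PerWer}
G.~Peruginelli and N.~J.~Werner, Maximal subrings and covering numbers of finite semisimple rings, \textit{Comm.\ Algebra} 46 (2018), no.~11, 4724--4738.

\bibitem{SW}
E.~Swartz and N.~J.~Werner, Covering numbers of commutative rings, arXiv:2008.13218.

\bibitem{SW2}
E.~Swartz and N.~J.~Werner, A new infinite family of $\sigma$-elementary rings, arXiv:2211.10313.

\bibitem{SW3}
E.~Swartz and N.~J.~Werner, The covering numbers of rings, arXiv:2112.01667.

\bibitem{Tom}
M.~J.~Tomkinson, Groups as the union of proper subgroups, \textit{Math.\ Scand.} 81 (1997), 191--198.

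\bibitem{Werner}
N.~J.~Werner, Covering numbers of finite rings, \textit{Amer.\ Math.\ Monthly} 122 (2015), no.~6, 552--566.

\end{thebibliography}

\end{document}
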